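\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}

\title{\bf Min-Max Graph Partitioning with Nearly Exact Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Min--Max $k$--Partitioning asks to divide an $n$-vertex graph into $k$ equal parts so that the largest edge boundary
of a part is as small as possible. Bansal et al.\ approximated this objective within $O_\eps(\sqrt{\log n\log k})$
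using parts of size up to $(2+\eps)n/k$. R\"acke and Stotz lowered the size to $(1+\eps)n/k$, with the larger ratio
$O(\log^{3/2}n\log\log n)$. We show that no such tradeoff is needed. For every $\eps>0$ we find $k$ parts, each of size
between $(1-\eps)n/k$ and $(1+\eps)n/k$, with ratio $O(\sqrt{\log n\log(k/\eps)})$. Neither the hidden constant nor the
exponent of the running time depends on $\eps$. With $\eps=0$, every finite ratio is NP-hard to achieve.

The same guarantee holds when some vertices are preassigned to parts. For fixed $\eps$ we also obtain, with the same
balance, ratio $O(\log(n/k))$ in general graphs and a constant ratio in graphs that exclude a fixed minor.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph on $n$ vertices with nonnegative edge-weights $w$, and let $\delta(S)$ be the
weight of the edges with exactly one endpoint in $S$. In \emph{Min--Max $k$--Partitioning} we are given $k\ge2$ dividing
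$n$, and we seek a partition $S_1,\dots,S_k$ of $V$ with $|S_i|=n/k$ that minimizes $\max_i\delta(S_i)$. We write $\opt$
for the minimum. The problem models the placement of communicating processes on $k$ machines, when both the load and the
traffic of every machine are limited.

It is NP-hard to decide whether $\opt=0$ \cite{AR06}, so an approximation algorithm must relax the sizes. Bansal, Feige,
Krauthgamer, Makarychev, Nagarajan, Naor and Schwartz \cite[Theorem 1.1]{BFK} obtained ratio $O_\eps(\sqrt{\log n\log k})$
with parts of size at most $(2+\eps)n/k$. The factor $2$ arises because their algorithm first cuts the graph into pieces
and then merges the pieces greedily, and the pieces need not fit together. The guarantee allows half of the machines to
stay idle while the others carry twice their load. The same factor appears in the $O(\sqrt{\log n\log k})$--approximation
of Krauthgamer, Naor and Schwartz \cite{KNS09} for the min-sum objective.

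Parts of size $(1+\eps)n/k$ have been obtained by dynamic programming over trees. For the min-sum objective this was done
by Andreev and R\"acke \cite{AR06} and by Feldmann and Foschini \cite{FF15}. For the min-max objective, R\"acke and Stotz
\cite{RS16} achieved ratio $O(\log^{3/2}n\log\log n)$, which is the quality of the tree cut sparsifier of \cite{RS14}. Such
sparsifiers are still being improved, see \cite{HMR26,One26}. However, we know of no representation by trees that loses
only $o(\log n)$, even for planar graphs.

\subsection{Main Result}

We keep the ratio of \cite{BFK} and bring every part arbitrarily close to its prescribed size, from both sides.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm that, given an instance of Min--Max $k$--Partitioning and
$\eps\in(0,1)$, finds with high probability a partition $Q_1,\dots,Q_k$ of $V$ such that for all $i$,
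\[
(1-\eps)\frac nk\le |Q_i|\le(1+\eps)\frac nk
\qquad\text{and}\qquad
\delta(Q_i)\le C\sqrt{\log n\,\log(k/\eps)}\cdot\opt .
\]
The running time is $f(\eps)$ times a fixed polynomial in the input length, where $f(\eps)=\exp\exp(\poly(1/\eps))$.
\end{theorem}

The lower bound on $|Q_i|$ is not a consequence of the upper bound, which permits empty parts once $k\ge1+1/\eps$. Note
also that for $\eps\ge1/\poly(k)$ the ratio is $O(\sqrt{\log n\log k})$ with no dependence on $\eps$. The balance cannot
be improved: by \cite{AR06}, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, one can neither take $\eps=0$ nor make $f$ a
polynomial. We do not improve the factor $\sqrt{\log n\log k}$ itself. In particular, we do not reach $O(\sqrt{\log n})$
for all $k$.

\subsection{Additional Results and Extensions}

\paragraph{Terminals.} Bansal et al.\ also study a common generalization of Min--Max $k$--Partitioning and of the
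Min--Max Multiway Cut problem of \cite{ST04}, again with size violation $2+\eps$. Our balance carries over.

\begin{theorem}\label{thm:term}
Let $Z_1,\dots,Z_k\subseteq V$ be disjoint, possibly empty sets, where $2\le k\le n$, and let $0\le s'\le s\le n$ be
integers. Suppose that some partition has $Z_i\subseteq S_i$ and $s'\le|S_i|\le s$ for all $i$, and let $\opt$ be the least
value of $\max_i\delta(S_i)$ over these partitions. In the time of Theorem~\ref{thm:main} one can find, with high
probability, a partition with $Z_i\subseteq Q_i$, $\;s'-\eps s\le|Q_i|\le(1+\eps)s$ and
$\delta(Q_i)\le C\sqrt{\log n\log(k/\eps)}\cdot\opt$ for all $i$.
\end{theorem}

This also covers the case that $k$ does not divide $n$. Theorem 4.1 of \cite{BFK} can in addition respect a separate
budget for $\sum_i\delta(Q_i)$, which we do not treat.

\paragraph{Excluded minors and small parts.} Two better ratios are known with size violation above $2$. One is
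$O_\eps(r^2)$ for graphs with no $K_{r,r}$ minor \cite{BFK}, and the other is $O_\eps(\log(n/k))$, see
\cite[Section 8.2]{ALLS24}. Both survive.

\begin{theorem}\label{thm:special}
The ratio in Theorem~\ref{thm:main} can be replaced by $O(r^2+\eps^{-3})$ for graphs with no $K_{r,r}$ minor, and by
$O(\log(n/k)+\eps^{-3})$ for all graphs.
\end{theorem}

\paragraph{Dependence on $\eps$.} The $\rho$--Unbalanced Cut problem asks for a set of $\rho n$ vertices with least
boundary. It has a bicriteria approximation with ratio $O(\sqrt{\log n\log(1/\rho)})$ \cite[Theorem 1.3]{BFK}. We show
that already for $k=2$, a better dependence on $\eps$ in Theorem~\ref{thm:main} would give a better dependence on $\rho$
in that result.

\subsection{Techniques}

We compute a decomposition of $G$ from whose pieces the optimal partition can be reassembled, up to a small error in the
sizes. Only then do we decide which pieces go together.

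The first step divides $V$ into \emph{clusters} of size $O(n/k)$. Each cluster has a small boundary, and moreover few of
the cut edges touch any one optimal part. A short local search achieves both properties, and takes the place of the
multiplicative updates and random aggregation of \cite{BFK}. Its move, which trades cut edges for a cheaper cut around
them, is used in the uncrossing step of \cite{BFK} and in constructions of tree sparsifiers \cite{RS14}.

Each cluster is then split into $O(1/\eps)$ \emph{blocks}, and each block into a \emph{core} and tiny \emph{grains}. Every
optimal part turns out to be a union of blocks, corrected by adding and removing material that is cheap to move. A
standard expander decomposition of the clusters would cost a factor of order $\sqrt{\log n}/\eps$. To avoid this we round
a semidefinite program in two ways. If its solution is concentrated in heavy balls, one ball gives a cut with no loss in
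$n$. Otherwise an orthogonal separator gives a grain. Arora, Ge and Sinop \cite{AGS13} used an alternative of this kind
for Sparsest Cut.

The optimal partition may cut through grains, whereas we move them whole. We therefore give each grain a price per
vertex, and design a potential function whose local minima have two properties. The price of a grain pays for its
boundary, and the optimum pays a comparable price for every portion of the grain that it moves. Grains of equal price are
then interchangeable. What remains is a packing problem with boundedly many item types, which we solve with
configurations, as in approximation schemes for scheduling \cite{HS87,AAWY98}.

\paragraph{Organization.} Section~\ref{sec:sse} develops the subroutines related to Small-Set Expansion.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:ext} proves Theorems~\ref{thm:term}
and~\ref{thm:special}. Section~\ref{sec:hard} gives the reduction from $\rho$--Unbalanced Cut.

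\section{Procedures Based on Small Set Expansion}\label{sec:sse}

For disjoint sets $Y,Y'$, let $w(Y,Y')$ be the weight of the edges between them. Let
$\delta_X(S)=w(S\cap X,X\setminus S)$ be the boundary of $S$ inside $G[X]$. We often use that
\begin{equation}\label{eq:sum}
\textstyle\sum_j\delta_{X_j}(S)\le\delta(S)\qquad\text{for pairwise disjoint sets }X_j .
\end{equation}
A \emph{measure} is a nonnegative function on vertices, extended to sets by summation.

In this section the edge-weights are polynomially bounded integers, and the measures in each call are polynomially
bounded and have a polynomially bounded common denominator. Section~\ref{sec:clusters} arranges this, where
``polynomial'' refers to $n$ and $1/\eps$. Randomized subroutines are repeated often enough that with high probability all
calls succeed, and we condition on this event. As is customary, we ignore the exponentially small error in solving
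semidefinite programs. We use two known results.

\begin{theorem}[Weighted Small-Set Expansion {\cite[Theorem 2.1(I)]{BFK}}]\label{thm:oracle}
There is a randomized polynomial-time algorithm with the following guarantee for $\alpha=O(\sqrt{\log n\log k})$. The input
is a set $U\subseteq V$ and measures $m,\eta$ on $U$ with $m(U)\le2k$. If some $S\subseteq U$ has $m(S)\le1$ and
$\eta(S)>0$, the output is a set $T\subseteq U$ with $m(T)\le2$, $\eta(T)>0$ and
\[
\delta_U(T)/\eta(T)\le\alpha\cdot\delta_U(S)/\eta(S)\qquad\text{for every such }S .
\]
\end{theorem}

This is the cited theorem for $G[U]$ and $\rho=1/m(U)$. If $m(U)\le2$, one simply takes $T=U$.

\begin{theorem}[Orthogonal separators \cite{CMM06}, in the form of {\cite[Theorem 2.2]{BFK}}]\label{thm:sep}
Let $\{\bar v\}_{v\in X}$ be vectors of length at most $1$ that, together with the origin, satisfy the $\ell_2^2$ triangle
inequalities. Write $x_v=\|\bar v\|^2$ and $d(u,v)=\|\bar u-\bar v\|^2$. For every $N\ge2$ one can sample in polynomial
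time a set $R\subseteq X$ such that, for some $p\ge1/\poly(|X|,N)$ and $D=O(\sqrt{\log|X|\log N})$:
\begin{enumerate}\itemsep=0pt
\item $\Pr(u\in R)=px_u$ for all $u$;
\item $\Pr(u,v\in R)\le p\min\{x_u,x_v\}/N$ whenever $d(u,v)\ge\frac16\min\{x_u,x_v\}$;
\item every edge $(u,v)$ of $G[X]$ is cut by $R$ with probability at most $pD\,d(u,v)$.
\end{enumerate}
\end{theorem}

We assume throughout that $\alpha,D\ge1$.

\subsection{Procedure I: Clustering}

Fix $B>0$, a set $U\subseteq V$ and a measure $m$ with $m(U)\le k$. A \emph{witness} is a partition $S_1,\dots,S_k$ of
$U$, with empty parts allowed, such that $m(S_i)\le1$ and $\delta_U(S_i)\le B$ for all $i$. Given a partition $\calP$ of
$U$, let $a(v)$ be the weight of the edges from $v$ to the other members of $\calP$. Thus $a(P)=\delta_U(P)$ for
$P\in\calP$.

\begin{lemma}\label{lem:cluster}
In polynomial time one can compute a partition $\calP$ of $U$ such that, for every witness $S_1,\dots,S_k$:
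\begin{enumerate}\itemsep=0pt
\item $m(P)\le4$ and $\delta_U(P)\le8\alpha B$ for all $P\in\calP$;
\item $a(S_i)\le2\alpha B$ for all $i$, and $a(U)\le4\alpha\sum_i\delta_U(S_i)$.
\end{enumerate}
\end{lemma}

\paragraph{Algorithm.} To \emph{carve} a set $T$ is to remove its vertices from the members of $\calP$ and add $T$ as a new
member. Start with the partition into singletons and an empty list, and repeat two steps.
\begin{enumerate}\itemsep=0pt
\item For each positive integer $h$ with $a(U)/(2k)\le h\le a(U)$, apply Theorem~\ref{thm:oracle} to the measures
$(m+a/h)/2$ and $\eta=a$. Add the output $T$ to the list if $m(T)\le4$ and $\delta_U(T)\le4\alpha B$.
\item If some $T$ in the list, from this or an earlier round, has $a(T)>2\delta_U(T)$, carve it. Otherwise stop.
\end{enumerate}

\begin{proof}[Analysis]
The calls are legal, since the first measure has total at most $3k/2$. After $T$ is carved, $a(T)$ equals $\delta_U(T)$,
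and $a(U\setminus T)$ has grown by at most $\delta_U(T)$. So the integer $a(U)$ decreases, and there are polynomially many
rounds.

Consider the last round and a part $S_i$ for which $h=a(S_i)$ is positive and at least $a(U)/(2k)$. The set $S_i$ is
feasible in the call for this $h$. The output therefore has $m(T)\le4$, $\;0<a(T)\le4h$ and
\[
\delta_U(T)\le\alpha\,a(T)\,\delta_U(S_i)/h\le4\alpha B .
\]
Hence $T$ is in the list, and $a(T)\le2\delta_U(T)$ because the algorithm stopped. Combined with the first inequality of
the display, this gives $h\le2\alpha\delta_U(S_i)$. We have shown that
\[
a(S_i)\le\max\{2\alpha\delta_U(S_i),\;a(U)/(2k)\}\qquad\text{for all }i .
\]
Summing over $i$ gives $a(U)\le4\alpha\sum_i\delta_U(S_i)\le4\alpha kB$, and then $a(S_i)\le2\alpha B$.

Every $P\in\calP$ is a singleton or a subset of a listed set $T$. A singleton lies in some $S_i$, so $m(P)\le1$ and
$a(P)\le2\alpha B$. In the other case $m(P)\le4$ and $a(P)\le a(T)\le2\delta_U(T)\le8\alpha B$.
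\end{proof}

\subsection{Procedure II: A Small Set or a Cheap Cut}

Let $\nu$ be a measure on $X\subseteq V$ with $\nu(X)\le N$. Call $S\subseteq X$ a \emph{minority} in $X$ if
$\nu(S)\le\nu(X)/2$ or $\nu(X)\le4$.

\begin{lemma}\label{lem:alt}
Let $\phi,q$ be measures on $X$, and let $\beta\ge16D$ be an integer. In polynomial time one can do one of the following.
\begin{enumerate}\itemsep=0pt
\item[(i)] Certify that $\phi(S)\le\beta\delta_X(S)+4q(S)$ for every minority $S$.
\item[(ii)] Find $T\subseteq X$ with $\nu(T)\le4$ and $\phi(T)>4\delta_X(T)+q(T)$.
\item[(iii)] Find $Y_0\subseteq X$ with $\nu(Y_0)\ge1$, $\nu(X\setminus Y_0)\ge1$ and $\delta_X(Y_0)\le12\phi(X)/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(X)\le4$, maximize $\phi(T)-q(T)-4\delta_X(T)$ by a minimum cut computation. A positive maximum gives (ii), and
otherwise (i) holds. From now on $\nu(X)>4$.

\medskip\noindent\textbf{SDP relaxation.} Take vectors as in Theorem~\ref{thm:sep}. Put
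$\cost=\sum_{(u,v)}w(u,v)d(u,v)$, summed over the edges of $G[X]$, and $\phi\cdot x=\sum_v\phi(v)x_v$. Maximize
\[
W=\phi\cdot x-4\,q\cdot x-\beta\cost
\]
subject to the spreading constraints of \cite{BFK},
\begin{equation}\label{eq:spread}
\sum_{v\in X}\nu(v)\min\{d(u,v),x_u\}\ge\tfrac12\nu(X)\,x_u\qquad\text{for all }u\in X .
\end{equation}
A minority $S$ gives a solution of value $\phi(S)-4q(S)-\beta\delta_X(S)$, by mapping $S$ to one unit vector and the rest
to the origin. This value is a multiple of $1/N_0$, where $N_0$ is the common denominator of the data. So (i) holds if the
optimum is below $1/N_0$. Assume that $W\ge1/N_0$. In particular $\phi\cdot x>\beta\cost\ge0$.

Let $\Ball(u,r)=\{v:d(u,v)<rx_u\}$ and $F=\{u:\nu(\Ball(u,1/6))\ge1\}$.

\medskip\noindent\textbf{Case 1: $\sum_{u\in F}\phi(u)x_u\ge\frac12\phi\cdot x$.} Choose $u\in F$ with $x_u$ largest. Then
$x_u\phi(X)>\beta\cost/2$. For $r\in[1/6,1/3]$, constraint \eqref{eq:spread} gives
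\[
1\le\nu(\Ball(u,r))\le\frac{\nu(X)}{2(1-r)}\le\frac34\nu(X),
\]
so the complement of the ball also has measure at least $1$. For $r$ uniform in this interval, the triangle inequality
bounds the expected boundary of the ball by $6\cost/x_u\le12\phi(X)/\beta$. The best radius gives (iii).

\medskip\noindent\textbf{Case 2: $\sum_{u\notin F}\phi(u)x_u>\frac12\phi\cdot x$.} Sample $R$ from Theorem~\ref{thm:sep}.
Let $T=R$ if $\nu(R)\le4$, and $T=\varnothing$ otherwise. Take $u\notin F$ with $x_u>0$. Given $u\in R$, each vertex outside
$\Ball(u,1/6)$ lies in $R$ with probability at most $1/N$. Thus $\E[\nu(R)\mid u\in R]\le2$, and Markov's inequality gives
$\Pr(u\in T)\ge px_u/2$. Therefore
\[
\E\bigl[\phi(T)-q(T)-4\delta_X(T)\bigr]\ \ge\ p\bigl(\tfrac14\phi\cdot x-q\cdot x-4D\cost\bigr)\ \ge\ pW/4 .
\]
The random variable never exceeds $\phi(X)$, so it is positive with probability at least $p/(4N_0\phi(X))$. Polynomially
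many samples give (ii).
\end{proof}

\subsection{Improving a Cut}

The edges of the cut in outcome (iii) might crowd around a set with small boundary. One minimum cut computation, in the
manner of Andersen and Lang \cite{AL08}, prevents this.

\begin{lemma}\label{lem:soft}
Suppose $\nu(Y_0),\nu(X\setminus Y_0)\ge1$ and $\delta_X(Y_0)\le\Gamma$, where $\Gamma>0$. In polynomial time one can split
$X$ into sets $Y,Y'$, each of $\nu$-measure at least $1/2$, such that $w(Y,Y')\le\Gamma$ and
\[
w(S\cap Y,Y')+w(S\cap Y',Y)\le\delta_X(S)+2\Gamma\nu(S\cap X)\qquad\text{for all }S\subseteq V .
\]
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ minimize $\delta_X(Y)+2\Gamma\nu(Y\triangle Y_0)$, and let $Y'=X\setminus Y$. Comparison with $Y_0$ gives
$w(Y,Y')\le\Gamma$ and $\nu(Y\triangle Y_0)\le1/2$. Comparison with $Y\setminus S$ gives
$w(S\cap Y,Y')\le\delta_Y(S)+2\Gamma\nu(S\cap Y)$. Comparison with $Y\cup(S\cap X)$ gives the same inequality with $Y$ and
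$Y'$ exchanged. Add the two.
\end{proof}

\section{Min-Max Partitioning with Nearly Exact Balance}\label{sec:main}

Let $t=2^J$ be the least power of two with $t\ge2400/\eps$. Let $\alpha$ be the ratio in Theorem~\ref{thm:oracle}, and let
$D$ be the distortion in Theorem~\ref{thm:sep} for $N=9t$. This section proves the following reduction.

\begin{theorem}\label{thm:red}
In the time of Theorem~\ref{thm:main} one can find a partition $Q_1,\dots,Q_k$ with $\bigl||Q_i|-n/k\bigr|\le\eps n/k$ and
$\delta(Q_i)\le O(\alpha+D+t^3)\cdot\opt$ for all $i$.
\end{theorem}

Theorem~\ref{thm:main} follows. Indeed, $\alpha+D=O(\sqrt{\log n\log(k/\eps)})$, and this absorbs $t^3$ when
$t^3\le\sqrt{\log_2n}$. Otherwise $n<2^{t^6}$, and all partitions can be examined within the allowed time.

\subsection{Clusters}\label{sec:clusters}

Set
\[
\beta=\lceil16\alpha+16D\rceil+24000\,t^3,\qquad B=2n^2,\qquad A=\beta B .
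\]
Guess $B_0$ with $\opt\le B_0\le2\opt$. There are polynomially many candidates, because a positive $\opt$ is within a
factor $n^2$ of some edge-weight. Replace each weight $w$ by $\min\{\lceil n^2w/B_0\rceil,\,2400A+1\}$. The optimal partition
$S_1,\dots,S_k$, which we fix for the analysis, now satisfies
\[
\delta(S_i)\le B\qquad\text{for all }i .
\]
We will find a partition of the required sizes with $\delta(Q_i)\le2400A$. It cuts no edge whose weight was capped, so
its value under the original weights is at most $4800\beta B_0$. To cover $\opt=0$, we also try a $B_0>0$ for which this
bound is below every positive weight. A run with a wrong guess is abandoned if the first bound in \eqref{eq:nu} below fails
or if the program in Section~\ref{sec:pack} is infeasible. We return the best partition found.

Measure sizes by $\mu(v)=tk/n$, so that $\mu(S_i)=t$. Our aim becomes
\begin{equation}\label{eq:goal}
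|\mu(Q_i)-t|\le2400\qquad\text{and}\qquad\delta(Q_i)\le2400A .
\end{equation}

Apply Lemma~\ref{lem:cluster} with $U=V$ and $m=\mu/t$, and call the resulting sets \emph{clusters}. From now on $a$
refers to this partition. We have $a(P)\le A/2$ for every cluster $P$, and $a(S_i)\le A/2$ for all $i$. The measure
\[
\nu=\mu+(t/A)\,a
\]
therefore satisfies
\begin{equation}\label{eq:nu}
\nu(P)\le9t\quad\text{for every cluster }P,\qquad\qquad\nu(S_i)\le3t\quad\text{for all }i .
\end{equation}
These constants leave room for the terminals of Section~\ref{sec:ext}.

\subsection{Blocks and Grains}

We refine the clusters into \emph{blocks}. Initially every cluster is a block. A block $X$ is partitioned into
\emph{atoms}: a possibly empty \emph{kernel} $H_X$, and any number of \emph{grains}. Each grain $T$ has $\nu(T)\le4$ and a
\emph{level} $j\in\{0,\dots,J\}$. The price at level $j$ is $\pi_j=2^jA/t$, so $\pi_0=A/t$ and $\pi_J=A$.

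For $v\in X$, let $e(v)$ be the weight of the edges from $v$ to $V\setminus X$, let $b(v)$ be the weight of the edges from
$v$ to other atoms of $X$, and let $c=b+e$. Thus $e(X)=\delta(X)$, and $c(T)=\delta(T)$ for every atom $T$. The
\emph{potential} of $X$ is $\phi(X)$, where
\[
\phi(v)=\begin{cases}
b(v)+A\nu(v)&\text{if $v$ is in the kernel},\\[3pt]
b(v)+\dfrac{(J-j)\,c(v)+\pi_j\mu(v)}{J}&\text{if $v$ is in a grain of level $j$.}
\end{cases}
\]
An increase of $b(v)$ raises $\phi(v)$ by at most twice as much.

\paragraph{Algorithm.} A new block $X$ starts with $H_X=X$ and no grains. We repeatedly apply the first of the following
steps that is available.
\begin{enumerate}
\item \emph{Raise.} If a grain $T$ of level $j<J$ has $\delta(T)>\pi_j\mu(T)$, move it to level $j+1$.
\item \emph{Lower.} If a grain $T$ of level $j\ge1$ has a subset $Y$ with $\pi_{j-1}\mu(Y)>c(Y)+4J\delta_T(Y)$, make $Y$ a
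separate grain of level $j-1$. A minimum cut computation finds such a $Y$ if there is one.
\item Apply Lemma~\ref{lem:alt} to $X$, $\nu$, $\phi$ and $q=e+\pi_0\mu$.
\begin{itemize}\itemsep=0pt
\item In outcome (i), the block is finished.
\item In outcome (ii), \emph{carve} $T$: remove its vertices from their atoms and make $T$ a grain of level $0$.
\item In outcome (iii), \emph{split} $X$ into two new blocks by Lemma~\ref{lem:soft} with $\Gamma=108tB$, and discard its
atoms.
\end{itemize}
\end{enumerate}

Let $H$ be the union of the final kernels.

\begin{lemma}\label{lem:local}
The algorithm stops in polynomial time, and then the following hold.
\begin{enumerate}\itemsep=0pt
\item[(a)] Every grain $T$ of level $j<J$ has $\delta(T)\le\pi_j\mu(T)$.
\item[(b)] Every subset $Y$ of a grain $T$ of level $j$ has $\pi_j\mu(Y)\le2c(Y)+8J\delta_T(Y)+\pi_0\mu(Y)$.
\item[(c)] Every minority $S$ in a block $X$ has $b(S)+A\nu(S\cap H)\le\beta\delta_X(S)+4e(S)+4\pi_0\mu(S)$.
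\item[(d)] Every block $X$ has $\delta(X)\le(\nu(X)+1)A/t$, and $e(S_i)\le A$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that raising, lowering and carving decrease the potential. Raising changes it by
$(\pi_j\mu(T)-\delta(T))/J<0$. In lowering, the change of level contributes $(c(Y)-\pi_{j-1}\mu(Y))/J$, and the newly cut
edges then add at most $4\delta_T(Y)$. The sum is negative. After carving, the potential on $T$ is
\[
2\delta_X(T)+e(T)+\pi_0\mu(T)/J\le2\delta_X(T)+q(T),
\]
and the potential on $X\setminus T$ has grown by at most $2\delta_X(T)$. Together these are less than the old value of
$\phi(T)$.

The potential starts at $A\nu(X)\le9tA$ and is a nonnegative multiple of $1/(nJ)$. So each block is finished or split after
polynomially many steps. Moreover $12\phi(X)/\beta\le\Gamma$ at all times, so Lemma~\ref{lem:soft} applies. Every block
created by a split has $\nu$-measure at least $1/2$. By \eqref{eq:nu} there are fewer than $18t$ splits in each cluster,
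which proves termination.

Properties (a) and (b) hold because no grain can be raised or lowered; at level $0$, property (b) is trivial. Property (c)
follows from outcome (i) and the definition of $\phi$.

An edge between two blocks either joins two clusters or was cut in a split. Hence
\[
\delta(X)\le a(X)+18t\Gamma\le\nu(X)A/t+1944t^2B\le(\nu(X)+1)A/t .
\]
Finally, sum the bound of Lemma~\ref{lem:soft} over all splits. By \eqref{eq:sum} and \eqref{eq:nu},
\[
e(S_i)\le a(S_i)+18t\sum_P\bigl(\delta_P(S_i)+2\Gamma\nu(S_i\cap P)\bigr)\le A/2+18t\,(B+648t^2B)\le A .\qedhere
\]
\end{proof}

\subsection{Comparison with the Optimal Partition}

Let $L_j$ be the union of all grains of level $j$, and let $K=H\cup L_J$. The \emph{core} of a block $X$ is $K_X=K\cap X$.
Grains of level below $J$ are \emph{light}.

Say that $S_i$ \emph{owns} $X$ if $\nu(X)>4$ and $\nu(S_i\cap X)>\nu(X)/2$. A block has at most one owner. Let $C_i^*$ be
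the union of the blocks owned by $S_i$, and let $M_i=S_i\triangle C_i^*$.

\begin{lemma}\label{lem:struct}
Each $S_i$ owns at most $2t$ blocks, and their boundaries sum to at most $8A$. Moreover,
\[
\nu(M_i\cap H)\le49,\qquad c(M_i)\le58A,\qquad\sum_{j=0}^J\pi_j\mu(M_i\cap L_j)\le120A,\qquad\mu(M_i\cap K)\le170 .
\]
\end{lemma}

\begin{proof}
We have $\nu(C_i^*)\le2\nu(S_i)\le6t$, and owned blocks have measure above $4$. So there are at most $2t$ of them, and
Lemma~\ref{lem:local}(d) bounds the sum of their boundaries by $(6t+2t)A/t=8A$. It follows that
$e(M_i)\le e(S_i)+e(C_i^*)\le9A$.

The set $M_i\cap X$ equals $X\setminus S_i$ if $S_i$ owns $X$, and $S_i\cap X$ otherwise. In both cases it is a minority in
$X$, its $\nu$-measure is at most $\nu(S_i\cap X)$, and it cuts the same edges of $G[X]$ as $S_i$. In particular
$\pi_0\mu(M_i)\le\pi_0\nu(S_i)\le3A$. Summing Lemma~\ref{lem:local}(c) over all blocks gives
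\[
b(M_i)+A\nu(M_i\cap H)\le\beta B+36A+12A=49A .
\]
This proves the first two inequalities. Summing Lemma~\ref{lem:local}(b) over all grains, with $Y=M_i\cap T$, gives
\[
\sum_{j=0}^J\pi_j\mu(M_i\cap L_j)\le116A+8JB+3A\le120A .
\]
Since $\pi_J=A$, we get $\mu(M_i\cap L_J)\le120$, and hence $\mu(M_i\cap K)\le49+120$.
\end{proof}

The core of a block without an owner has to be broken up. We do not know which blocks these are, so we attempt it for
every block. Apply Lemma~\ref{lem:cluster} with $U=K_X$ and $m=(\mu+c/A)/230$, and call the resulting sets the
\emph{shards} of $X$. The \emph{load} of a shard $R$ is $\mu(R)+\delta(R)/A$. Let $\chi(X)$ be the total load of the shards
of $X$. If $m(K_X)>k$, or if some load exceeds $921$, set $\chi(X)=\infty$ instead.

\begin{lemma}\label{lem:shards}
The sum of $\chi(X)$ over the blocks without an owner is at most $230k$.
\end{lemma}

\begin{proof}
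If $X$ has no owner, then $S_i\cap K_X\subseteq M_i\cap K$ for all $i$. By Lemma~\ref{lem:struct}, the sets $S_i\cap K_X$
form a witness. An edge that leaves $K_X$ also leaves an atom, so $\delta(R)\le c(R)+\delta_{K_X}(R)$ for every shard $R$.
Its load is thus at most $230\,m(R)+8\alpha B/A\le921$. By Lemma~\ref{lem:cluster}(2) and \eqref{eq:sum}, the total load
over all such blocks is at most
\[
\sum_i\Bigl(\mu(M_i\cap K)+\frac{c(M_i)}A\Bigr)+\frac{4\alpha}A\sum_i\delta(S_i)\le228k+k .\qedhere
\]
\end{proof}

\subsection{Packing}\label{sec:pack}

From here on, $j$ ranges over the light levels $0,\dots,J-1$.

\begin{definition}[Plan]
A \emph{$\lambda$-plan} assigns some of the blocks to bins $1,\dots,k$, at most $2t$ blocks to a bin, and specifies numbers
$y_{ij}\ge0$. With $C_i$ the union of the blocks in bin $i$ and $g_{ij}=\mu(C_i\cap L_j)$, it must satisfy
\begin{align}
&\textstyle\sum_iy_{ij}=\mu(L_j)&&\text{for all }j,\label{eq:p1}\\
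&\textstyle t-\lambda\le\mu(C_i\cap K)+\sum_jy_{ij}\le t+\lambda&&\text{for all }i,\label{eq:p2}\\
&\textstyle\sum_{X\subseteq C_i}\delta(X)+\sum_j\pi_j|y_{ij}-g_{ij}|\le\lambda A&&\text{for all }i,\label{eq:p3}\\
&\textstyle\sum_{X\text{ unassigned}}\chi(X)\le\lambda k.\label{eq:p4}
\end{align}
\end{definition}

Here $y_{ij}$ is the amount of level-$j$ grains that bin $i$ should hold in the end.

\begin{lemma}\label{lem:plan}
A $232$-plan can be computed in time $\exp\exp(\poly(t))\cdot\poly(n)$.
\end{lemma}

\begin{proof}
Assign each block to its owner, if it has one, and set $y_{ij}=\mu(S_i\cap L_j)$. The middle expression in \eqref{eq:p2}
differs from $\mu(S_i)=t$ by at most $\mu(M_i\cap K)$, and $|y_{ij}-g_{ij}|\le\mu(M_i\cap L_j)$. By
Lemmas~\ref{lem:struct} and~\ref{lem:shards}, this is a $230$-plan.

The \emph{type} of a block $X$ consists of the $J+2$ numbers $\mu(K_X)$, $\delta(X)/A$ and $\mu(X\cap L_j)$, each rounded
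down to a multiple of $1/(4t)$. They lie in $[0,9t]$, so there are $t^{O(J)}$ types. Suppose we use the rounded numbers in
\eqref{eq:p2} and \eqref{eq:p3}, and leave \eqref{eq:p1} and \eqref{eq:p4} as they are. A sum over the blocks of one bin
changes by at most $1/2$, and $\sum_j\pi_j\le A$. So passing between true and rounded data changes $\lambda$ by at most $1$.
Thus a $231$-plan for the rounded data exists, and it suffices to find one.

A \emph{configuration} $\kappa$ is a multiset of at most $2t$ types. Let $\kappa(\theta)$ be the multiplicity of type
$\theta$, and let $h_\kappa$, $d_\kappa$, $g_{\kappa j}$ be the sums of the rounded numbers, in the order listed above. We
use an integer variable $n_\kappa\ge0$ for the number of bins with configuration $\kappa$. We use real variables
$Y_{\kappa j}\ge0$ for the sum of $y_{ij}$ over these bins, and $r_X\in[0,1]$ to indicate that $X$ is unassigned. If
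$\chi(X)=\infty$, we fix $r_X=0$. The constraints are
\begin{gather*}
\sum_\kappa n_\kappa=k,\qquad\sum_\kappa Y_{\kappa j}=\mu(L_j),\qquad\sum_{X:\,\chi(X)<\infty}r_X\chi(X)\le231k,\\
\Bigl|n_\kappa(h_\kappa-t)+\sum_jY_{\kappa j}\Bigr|\le231n_\kappa,\qquad
n_\kappa d_\kappa+\sum_j\frac{\pi_j}A\,|Y_{\kappa j}-n_\kappa g_{\kappa j}|\le231n_\kappa,\\
\sum_{X\text{ of type }\theta}(1-r_X)=\sum_\kappa\kappa(\theta)\,n_\kappa ,
\end{gather*}
for all $j$, $\kappa$ and $\theta$. Every $231$-plan for the rounded data yields a solution, by the triangle inequality.

Conversely, take a solution. Within each type, $\sum_Xr_X$ is an integer, and we leave unassigned that many blocks, namely
those of smallest $\chi$. We distribute the other blocks according to the configurations, and put
$y_{ij}=Y_{\kappa j}/n_\kappa$ for each bin $i$ of configuration $\kappa$. Since $n_\kappa=0$ forces $Y_{\kappa j}=0$, this is
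a $231$-plan for the rounded data.

Auxiliary real variables remove the absolute values. The result is a mixed integer program with $2^{O(t\log^2t)}$ integer
variables. A mixed program with $\ell$ integer variables can be solved in time $2^{\poly(\ell)}$ times a fixed polynomial in
its size \cite{Len83,Kan87}.
\end{proof}

\subsection{Rounding}

We need a standard rounding lemma in the style of Beck and Fiala \cite{BF81}.

\begin{lemma}\label{lem:round}
Suppose each of finitely many items has a probability distribution over finitely many vectors of $\ell_1$-norm at most
$\Delta$. In polynomial time one can choose one vector for each item so that, in every coordinate, the sum of the chosen
vectors is within $2\Delta$ of the sum of the expectations.
\end{lemma}

\begin{proof}
Treat the probabilities as variables, and suppose that $\ell>0$ of them are fractional. At most $\ell/2$ items have a
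fractional variable. Call a coordinate \emph{active} if the absolute values of its coefficients on fractional variables sum
to more than $2\Delta$. Fewer than $\ell/2$ coordinates are active. Hence some nonzero change of the fractional variables
preserves the total probability of every item and the value of every active coordinate. Follow it until a variable becomes
integral, and repeat. Once a coordinate is inactive, it changes by at most $2\Delta$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Take the plan of Lemma~\ref{lem:plan}, with $\lambda=232$. The core of each assigned block stays in its bin. The rest of $V$
is partitioned into \emph{items}: all light grains, and the shards of the unassigned blocks.

We first distribute the items fractionally. A shard goes to each bin with probability $1/k$. A grain of level $j$ in $C_i$
stays in bin $i$ with probability $\min\{1,y_{ij}/g_{ij}\}$, and is otherwise released. Grains of unassigned blocks are always
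released. By \eqref{eq:p1}, the expected $\mu$-measure released at level $j$ is
\[
\mu(L_j)-\sum_i\min\{y_{ij},g_{ij}\}=\sum_i\max\{y_{ij}-g_{ij},0\}.
\]
A released grain goes to bin $i$ with probability proportional to $\max\{y_{ij}-g_{ij},0\}$. In expectation, bin $i$ then
holds measure $y_{ij}$ of level $j$, and the measure that enters or leaves it at this level is $|y_{ij}-g_{ij}|$.

Give each bin a size coordinate and a cost coordinate. Sending an item $T$ to bin $i$ adds $\mu(T)$ to the size of $i$. If
$T\not\subseteq C_i$, it also adds $\delta(T)/A$ to the cost of $i$, and the same amount to the cost of the bin that $T$
leaves, if there is one. A light grain has $\mu(T)\le4$ and, by Lemma~\ref{lem:local}(a), $\delta(T)\le2A$. A shard leaves
no bin. So all these vectors have $\ell_1$-norm at most $921$. Apply Lemma~\ref{lem:round}, and let $Q_i$ consist of
$C_i\cap K$ and the items sent to bin $i$.

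By \eqref{eq:p4}, the shards contribute at most $\lambda$ to each coordinate in expectation. Hence \eqref{eq:p2} gives
\[
|\mu(Q_i)-t|\le2\lambda+1842\le2400 .
\]
The set $Q_i\triangle C_i$ is the union of the items that enter or leave bin $i$. So $\delta(Q_i)$ is at most $\delta(C_i)$
plus the boundaries of these items. Lemma~\ref{lem:local}(a) and \eqref{eq:p3} now give
\[
\delta(Q_i)\le\sum_{X\subseteq C_i}\delta(X)+\sum_j\pi_j|y_{ij}-g_{ij}|+\lambda A+1842A\le2400A .
\]
This is \eqref{eq:goal}.
\end{proof}

\section{Further Extensions}\label{sec:ext}

\paragraph{Terminals.} We indicate the three places where Section~\ref{sec:main} changes.

\begin{proof}[Proof of Theorem~\ref{thm:term}]
First, let $\mu(v)=t/s$, so that $ts'/s\le\mu(S_i)\le t$. After scaling the weights, contract each nonempty $Z_i$ to a
terminal $z_i$ of measure $\mu(Z_i)$. Let $\tau$ be the measure that counts terminals.

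Second, compute the clusters with $m=(\mu/t+\tau)/2$, for which the optimal partition is a witness, and put
\[
\nu=\mu+(t/A)\,a+t\tau .
\]
Then $\nu(P)\le8t+t/2$ and $\nu(S_i)\le2t+t/2$, so \eqref{eq:nu} holds. Lemmas~\ref{lem:local}--\ref{lem:shards} remain valid
with the same proofs. Since $\nu(z_i)\ge t>49$, the terminal $z_i$ lies in no grain, and so it lies in $H$. By
Lemma~\ref{lem:struct} it is not in $M_i$, and therefore $z_i\in C_i^*$.

Third, replace the lower bound in \eqref{eq:p2} by $ts'/s-\lambda$. Require also that a plan assign every block containing a
terminal, and that each $C_i$ contain at most one terminal. The plan defined by the owners meets these requirements. To
impose them in the mixed program, adjust the size constraint in the same way, add $\tau(X)$ to the type of $X$, allow only
configurations with at most one terminal, and fix $r_X=0$ when $\tau(X)>0$.

The rounding does not move the cores of assigned blocks. So the terminals end in distinct parts, and renumbering the parts
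gives $Z_i\subseteq Q_i$. The bounds on sizes and boundaries follow as before, with exhaustive search when $n<2^{t^6}$.
\end{proof}

\paragraph{Excluded minors and small parts.} By Theorem~\ref{thm:red}, it is enough to improve $\alpha$ and $D$.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
All subroutines are applied to induced subgraphs of $G$. If $G$ has no $K_{r,r}$ minor, the LP separators of
\cite[Section 2.3]{BFK} have the three properties of Theorem~\ref{thm:sep} with $p=1/|X|$ and $D=O(r^2)$, for every $N$. As
shown there, they also give Theorem~\ref{thm:oracle} with $\alpha=O(r^2)$. This proves the first bound.

For the second, let $s=n/k$. A block has at most $4s$ vertices, so $D=O(\log(2s)+\log t)$. In every call to
Theorem~\ref{thm:oracle}, the size measure satisfies $m(v)\ge1/(2s)$ for all $v$. For such calls we obtain
$\alpha=O(\log(2s))$ from the random partition of Calinescu, Karloff and Rabani \cite{CKR04}.

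Minimize $\cost=\sum w(u,v)d(u,v)$ over vectors $x\ge0$ and semimetrics $d$ on $U$, subject to $\eta\cdot x=1$,
$\;|x_u-x_v|\le d(u,v)$, and
\[
\sum_vm(v)\max\{x_u-d(u,v),0\}\le x_u\qquad\text{for all }u .
\]
The value of this linear program is at most $\delta_U(S)/\eta(S)$ for every feasible $S$. Each $\Ball(u,1/2)$ has
$m$-measure at most $2$, and so it has at most $4s$ vertices. Rescale the solution so that $x\le1$.

Choose $r\in[1/16,1/8]$, $\theta\in[0,1]$ and an order of $U$, uniformly and independently. Each $v$ with $x_v>0$ joins the
first center $u$ with $v\in\Ball(u,r)$. Then delete the vertices with $x_v\le\theta$. The resulting groups $T$ have
$m(T)\le2$, and for every $r$ and every order, $\E_\theta\sum_T\eta(T)=\eta\cdot x$.

If $v\in\Ball(u,1/8)$, then $\frac89x_v\le x_u\le\frac87x_v$, and so $u\in\Ball(v,1/2)$. Hence at most $8s$ centers can reach
an edge $(v,v')$ with $x_v\ge x_{v'}>0$. Sort them by increasing $\min\{d(u,v),d(u,v')\}/x_u$. If the endpoints join
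different centers, then for some $\ell$ the $\ell$-th ball contains exactly one endpoint, and its center precedes the first
$\ell-1$ centers in the random order. These two events are independent, and their probabilities are at most
$18\,d(v,v')/x_{v'}$ and $1/\ell$. The expected number of groups whose boundary contains the edge is therefore at most
\[
(x_v-x_{v'})+36\,d(v,v')\sum_{\ell\le8s}\frac1\ell=O(\log(2s))\,d(v,v').
\]
The same bound holds if $x_{v'}=0$. By Markov's inequality, with probability at least $1/2$ over $r$ and the order,
$\E_\theta\sum_T\delta_U(T)\le O(\log(2s))\cost$. The best group over all $\theta$ then has
$\delta_U(T)/\eta(T)\le O(\log(2s))\cost/(\eta\cdot x)$.
\end{proof}

\section{On the Dependence on \texorpdfstring{$\eps$}{epsilon}}\label{sec:hard}

The following reduction shows that the factor $\sqrt{\log(1/\eps)}$ in Theorem~\ref{thm:main} corresponds to the factor
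$\sqrt{\log(1/\rho)}$ for $\rho$--Unbalanced Cut. It is not an unconditional lower bound.

\begin{proposition}
Let $\eps\le1/8$ and $\rho=4\eps$. Suppose an algorithm for Min--Max $2$--Partitioning has ratio $\gamma(n)$ and returns parts
of size at most $(1+\eps)n/2$. Then one call to it finds, for any $n$-vertex instance of $\rho$--Unbalanced Cut, a set $S$
with $\rho n/2\le|S|\le3\rho n/2$ whose boundary is at most $\gamma(4n)$ times the optimum.
\end{proposition}

\begin{proof}
Add two disjoint cliques on $2n-\rho n$ and $n+\rho n$ new vertices, with edge-weights larger than $\gamma(4n)\,w(E)$. An
optimal set together with the first clique has $2n$ of the $4n$ vertices, so the new optimum is at most the old one. The
algorithm therefore cuts neither clique. It separates the two cliques, because $3n>(1+\eps)2n$. Both of its parts have
size within $2\eps n=\rho n/2$ of $2n$. Let $S$ be the set of original vertices in the part containing the first clique.
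\end{proof}

\end{document}
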